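\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathsf d}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{range}

\begin{document}
\title{A Sharp Dichotomy for the Enzymatic Futile Cycle with Diffusion:\\
Stability or Arbitrary Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

The one-site enzymatic futile cycle converges globally to equilibrium when it
is well mixed. We show that with diffusion it never has a nonconstant steady
state, and that it obeys a sharp dichotomy. If the six diffusion coefficients
satisfy an explicit inequality, the constant steady state is locally
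exponentially stable for all rate constants and all domains. If they do not,
there are fixed mass-action rate constants for which, by choosing only the
domain, one can approximate any smooth flow on any closed manifold as the
modulation of an attracting oscillation. In particular, the cycle can be
robustly chaotic. As an application, we obtain the same behavior for a cycle
with a product-release step in which the free enzymes diffuse much faster than
the substrate.

\section{Introduction and Motivations}

A \emph{futile cycle} consists of two enzymes $E$ and $F$ that convert a
substrate back and forth between two forms $P$ and $Q$:
\begin{equation}\label{cycle}
E+P\rightleftharpoons C\rightarrow E+Q,\qquad
F+Q\rightleftharpoons D\rightarrow F+P .
\end{equation}
In a well-mixed vessel, the vector $S$ of concentrations solves an equation
$\dot S=\Gamma R(S)$. Angeli and Sontag \cite{AS} observed that this equation,
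rewritten in reaction coordinates, is monotone and invariant under a positive
translation. They deduced that, for all rate constants, every solution tends to
the only equilibrium compatible with its conserved quantities. Their method has
since been extended to large classes of networks
\cite{ADS,CS,ES,DAJS}, and (\ref{cycle}) has become a standard example of a
network whose structure forces simple dynamics.

Cells are not well mixed, and it is natural to ask what remains of this
conclusion for the reaction--diffusion system
\begin{equation}\label{rd}
S_t=\dd\,\Delta S+\Gamma R(S)\quad\mbox{in }\Omega,\qquad
\mbox{no flux through }\partial\Omega ,
\end{equation}
where $\dd$ is a positive diagonal matrix. Diffusion can destabilize an
equilibrium \cite{Turing}, and Smale \cite{Smale} built a globally stable vector
field two copies of which oscillate when coupled by diffusion. For
phosphorylation networks, spatial instabilities have been found when the
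substrate has two sites \cite{SOU,CMU}. That network is already bistable when
well mixed, although it has no Hopf bifurcation \cite{Vassena}. We know of no
earlier example of a diffusion-driven instability for (\ref{cycle}) itself.

Roughly stated, our result is the following. Monotonicity and translation
invariance still govern the steady states of (\ref{rd}), which are always
constant. They do not govern its dynamics. We determine exactly which matrices
$\dd$ allow the constant steady state to be unstable. For \emph{each} such
$\dd$, we find rate constants for which (\ref{rd}) reproduces all
finite-dimensional dynamics, up to a fast oscillation and an arbitrarily small
error, as $\Omega$ varies.

Realization theorems for parabolic equations are known
\cite{Polacik,DP,Vakulenko}, but in them the nonlinearity or some space-dependent
coefficients are adapted to the flow to be realized. Here the equation is fixed,
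quadratic and spatially homogeneous. Several ideas in the proof come from
elsewhere: reaction coordinates from \cite{AS}, the reduction of domains with
narrow passages to compartments from \cite{MJ}, phase reduction from
\cite{Kuramoto}, and approximation by hidden units from the theory of recurrent
neural networks \cite{FN}.

Section~\ref{secmain} contains the statement and its proof. Instability of
(\ref{cycle}) requires one complex to be more mobile than its free enzyme. In
Section~\ref{secapp} we show that this requirement disappears when product
release is modeled as a separate step. The last section discusses what is left
open.

\section{Main Result}\label{secmain}

We write $S=(P,Q,E,F,C,D)'$ and $\dd=\mbox{diag}(d_P,d_Q,d_E,d_F,d_C,d_D)$. The
mass-action rates, with positive constants, are
\[
R_1=k_1EP-k_{-1}C,\quad R_2=k_2C,\quad R_3=k_3FQ-k_{-3}D,\quad R_4=k_4D,
\]
and the matrix $\Gamma$ is given by
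\[
\Gamma R=(R_4-R_1,\;R_2-R_3,\;R_2-R_1,\;R_4-R_3,\;R_1-R_2,\;R_3-R_4)'.
\]
The network has the following property, where $\one=(1,\dots,1)'$.
\begin{itemize}
\item[(M)] The nonzero entries of each row of $\Gamma$ are one $+1$ and one
$-1$, and $\ker\Gamma$ is spanned by $\one$. Each $R_i$ is nondecreasing in the
species that reaction $i$ consumes, nonincreasing in those it produces, and
independent of the others.
\end{itemize}
Throughout, $S^*$ is a positive zero of $\Gamma R$, and $J=\Gamma R_*(S^*)$ is
the Jacobian there. The matrix $R_*(S^*)\Gamma$ is irreducible, with nonnegative
off-diagonal entries and zero row sums. By the Perron--Frobenius theorem,
\begin{equation}\label{mixed}
\mbox{the restriction of $J$ to $\ran\Gamma$ is a Hurwitz matrix.}
\end{equation}

A \emph{domain} is a bounded connected open set $\Omega\subset\R^n$, $n\le3$,
with the interior cone property. The Neumann Laplacian $\Delta$ is defined by the
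Dirichlet form on $H^1(\Omega)$. It has compact resolvent, $e^{t\Delta}$
preserves positivity, and $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Kt^{-3/4}$ for
$t\le1$, where $K$ depends only on the constant in the Sobolev inequality
$H^1(\Omega)\subset L^6(\Omega)$; see \cite[Section 2.4]{Davies}. Hence the space
$\HH$ with norm $\|(I-\Delta)^{7/8}u\|_{L^2}$ embeds in $L^\infty$, with a
constant that depends only on $K$. Equation (\ref{rd}) defines a smooth local
semiflow on $\HH$ (taken componentwise). We always restrict it to the
\emph{class of $S^*$}, that is, to the invariant set of functions whose spatial
mean lies in $S^*+\ran\Gamma$.

\medskip\noindent\textbf{Definition.}
Fix the rate constants, $\dd$ and $S^*$. System (\ref{rd}) is \emph{universal}
if the following holds for every smooth vector field $X$ on a closed manifold
$M$ and every $C^1$ neighborhood $\mathcal U$ of the time-one map of $X$. There
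is a domain $\Omega\subset\R^3$ on which (\ref{rd}) has an exponentially
attracting invariant $C^1$ manifold, diffeomorphic to $M\times S^1$ and
consisting of positive functions, with a global cross-section on which some
iterate of the return map is $C^1$ conjugate to an element of $\mathcal U$.
\medskip

The diffusion coefficients enter our result through the function
\[
\Theta(\omega)=\sum_{Y\in\{Q,D,E\}}\arctan\frac{\omega}{d_Y}
\;-\sum_{Y\in\{P,C,F\}}\arctan\frac{\omega}{d_Y},\qquad\omega>0 .
\]

\begin{theorem}\label{main}
Consider (\ref{rd}) for the futile cycle (\ref{cycle}).
\begin{enumerate}
\item[(a)] For all rate constants, all $\dd$ and all domains, $S^*$ is the only
nonnegative steady state in its class.
\item[(b)] If $|\Theta(\omega)|\le\pi$ for all $\omega>0$, then $S^*$ is locally
exponentially stable in its class, for all rate constants, all $S^*$ and all
domains.
\item[(c)] If $|\Theta(\omega)|>\pi$ for some $\omega>0$, then there are rate
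constants and an equilibrium $S^*$ for which (\ref{rd}) is universal.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.}
Let $d_Q=d_D=d_E=1$ and $d_P=d_C=d_F=r>1$. The maximum of $|\Theta|$ is then
$3(2\arctan\sqrt r-\pi/2)$, so case (c) occurs exactly when
$r>7+4\sqrt3\approx13.9$.
\medskip

We begin with the steady states.

\begin{lemma}\label{steady}
Under (M), every bounded nonnegative steady state of (\ref{rd}) is constant.
\end{lemma}

\begin{proof}
Integrating the equation shows that the mean of $R(S)$ is $r\one$ for some
$r\in\R$. Let $x$ be a solution, necessarily bounded, of $-\Delta x=R(S)-r\one$.
Then $\dd S-\Gamma x$ lies in the kernel of $\Delta$, so that
$S=S^0+\dd^{-1}\Gamma x$ with $S^0$ constant, and
\[
-\Delta x=G(x)-r\one,\qquad G(x):=R(S^0+\dd^{-1}\Gamma x).
\]
The convex set $\mathcal X=\{x:S^0+\dd^{-1}\Gamma x\ge0\}$ is defined by lower
bounds on differences $x_i-x_j$. It therefore contains the componentwise
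essential supremum $\overline x$ and infimum $\underline x$ of the function $x$.
By (M), $G$ is invariant under translation by multiples of $\one$, and
$\partial G_i/\partial x_j\ge0$ on $\mathcal X$ for $i\ne j$. Choose $K\ge0$ with
$\partial G_i/\partial x_i\ge-K$ on $\mathcal X\cap[\underline x,\overline x]$.

The function $y=\overline x_i-x_i\ge0$ satisfies
$(K+1-\Delta)y\ge y+r-G_i(\overline x)$. The kernel of $(K+1-\Delta)^{-1}$ is
bounded below by some $c>0$, since the heat kernel tends uniformly to
$1/|\Omega|$. If $G_i(\overline x)\le r$, it follows that $y\ge c\int y$, and
then $y=0$ because its essential infimum is zero. The same argument applies to
$x_i-\underline x_i$. Thus
\begin{equation}\label{strict}
G_i(\underline x)<r<G_i(\overline x)\quad\mbox{whenever $x_i$ is not constant.}
\end{equation}
Now choose $i$ maximizing $h=\overline x_i-\underline x_i$. Then
$\overline x\le\underline x+h\one$, with equality in coordinate $i$, so
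$G_i(\overline x)\le G_i(\underline x+h\one)=G_i(\underline x)$. By
(\ref{strict}), $h=0$.
\end{proof}

In what follows we abbreviate $\ell_Y=s+\mu d_Y$ for each species $Y$.

\begin{lemma}\label{linear}
If $|\Theta|\le\pi$ everywhere, then $J-\mu\dd$ is Hurwitz for every $\mu>0$.
\end{lemma}

\begin{proof}
The blocks $(P,E,C)$ and $(Q,F,D)$ of $J$ are coupled only through the entries
$k_2$ and $k_4$. Expanding the determinant accordingly gives
\[
\det(sI-J+\mu\dd)=k_1k_2k_3k_4E^*F^*\,\ell_E\ell_F\,(Z_1Z_2-1),
\qquad Z_i=W_i+H_i,
\]
where
\[
W_1=\Big(1+\frac{\ell_C}{k_2}\Big)\Big(1+\frac{\ell_P}{k_1E^*}\Big)
+\frac{k_{-1}\ell_P}{k_1k_2E^*},\qquad
H_1=\frac{P^*}{k_2E^*}\,\frac{\ell_P\ell_C}{\ell_E},
\]
and $W_2,H_2$ are the same expressions for $(Q,F,D)$ and $k_3,k_{-3},k_4$. The
matrix is Hurwitz for large $\mu$, so it suffices to exclude purely imaginary
eigenvalues. At $s=0$ we have $Z_1,Z_2>1$.

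Let $s=i\omega$ with $\omega>0$, and put $\theta_Y=\arg\ell_Y\in(0,\pi/2)$. The
arguments of $H_1$ and $H_2$ are $\varphi_1=\theta_P+\theta_C-\theta_E$ and
$\varphi_2=\theta_Q+\theta_D-\theta_F$, and
$\varphi_2-\varphi_1=\Theta(\omega/\mu)$. Both $W_1$ and $W_1-1$ have arguments
in $(0,\theta_P+\theta_C)$. Moreover $|W_1|>1$, because the product in $W_1$ has
modulus greater than one and makes an acute angle with $\ell_P$. The
corresponding facts hold for $W_2$.

Suppose that $Z_1Z_2=1$. The two factors cannot both have positive imaginary
part, so by symmetry we may assume $\im Z_1\le0$. This forces $\varphi_1<0$,
hence $\theta_P+\theta_C<\pi/2$ and $\arg(Z_1-1)\in(\varphi_1,0]$. Therefore
$|Z_1|>1$, and $Z_2-1=-(Z_1-1)/Z_1$ satisfies
\begin{equation}\label{argz}
\pi+\varphi_1<\arg(Z_2-1)\le\pi .
\end{equation}
As $|Z_2|<1<|W_2|$, the angle between $W_2$ and $H_2$ is obtuse. Since
$\varphi_2-\arg W_2$ lies in $(-\pi/2,\pi)$, it must exceed $\pi/2$. Also,
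$|W_2|>1$ implies $\arg(W_2-1)<\arg W_2+\pi/2<\varphi_2$. Thus
$Z_2-1=(W_2-1)+H_2$ has argument in $(0,\varphi_2)$. With (\ref{argz}), this
gives $\varphi_2-\varphi_1>\pi$, a contradiction.
\end{proof}

For part (c) we use two standard facts. A compact invariant $C^1$ manifold is
\emph{normally attracting} if the linearized dynamics contracts its normal
directions exponentially, and at a faster exponential rate than its tangent
directions.
\begin{itemize}
\item[(F1)] After a $C^1$-small perturbation of the vector field or map, there
is a $C^1$-close normally attracting invariant manifold, which contains every
invariant subset of a fixed neighborhood \cite{Fen1,HPS}.
\item[(F2)] Let $V_0,V_1$ be smooth, and let $V_0$ have a manifold of equilibria
whose transverse eigenvalues have negative real parts. Fix $r<\infty$ and a
compact part of this manifold. For large $j$, the field $jV_0+V_1$ has a nearby
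attracting locally invariant $C^r$ manifold. As $j\to\infty$, the field on it
tends in $C^r$, jointly with any parameters, to the projection of $V_1$ along the
stable eigenspaces of $V_0$ \cite{Fen2}.
\end{itemize}

Our building block is a single well-mixed compartment that exchanges material
with a reservoir held at $S^*$:
\begin{equation}\label{reactor}
\dot S=\Gamma R(S)-\mu\dd(S-S^*).
\end{equation}
Suppose that at some $\mu_0>0$ the matrix $J-\mu_0\dd$ has simple eigenvalues
$\pm i\omega\neq0$, and that all others have negative real part. The normal form
on the center manifold is
$\dot z=(i\omega+\sigma(\mu-\mu_0))z-\gamma|z|^2z+\cdots$, where $\gamma$ is
determined up to a positive factor. We say that \emph{condition} (H) holds if, in
addition,
\[
\re\sigma\ne0,\qquad\re\gamma>0,\qquad\im(\sigma\bar\gamma)\ne0 .
\]
This condition survives $C^3$-small perturbations of the family that fix the
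equilibrium. It may be checked on an exponentially attracting invariant manifold.

We will compute $\sigma$ and $\gamma$ for systems that are linear except for one
scalar term $q^2-q^3+O(q^4)$, where $q$ is a coordinate. If $1/\Psi(s,\mu)$ is the
transfer function from this term to $q$, the usual formulas
\cite[Section 5.4]{Kuz} read
\begin{equation}\label{hopf}
\sigma=-\frac{\Psi_\mu(i\omega)}{\Psi_s(i\omega)},\qquad
\gamma=\frac1{\Psi_s(i\omega)}\Big(3-\frac4{\Psi(0)}-\frac2{\Psi(2i\omega)}\Big),
\end{equation}
all evaluated at $\mu_0$. (To second order,
$q=2\re z+2|z|^2/\Psi(0)+2\re(z^2/\Psi(2i\omega))$, and one collects the terms in
$|z|^2z$.)

The next lemma is what makes the dichotomy sharp.

\begin{lemma}\label{exists}
If $|\Theta|>\pi$ somewhere, then (H) holds for some rate constants and $S^*$.
\end{lemma}

\begin{proof}
Exchanging the two halves of the cycle changes the sign of $\Theta$, and
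multiplying $\dd$ by a constant only rescales $\mu$. Since $\Theta$ tends to zero
at $0$ and at $\infty$, we may assume that $\{\Theta>\pi\}$ has a component
$(\omega_0,1)$ with $\omega_0>0$.

\emph{Step 1: reduction.} For positive parameters $\nu,\rho,\eps,j$, set
\[
P^*=\frac1\eps,\quad Q^*=E^*=1,\quad F^*=\eps,\quad
k_2=\frac\rho{\nu\eps},\quad k_4=\frac1{\nu\eps},\quad k_{-1}=k_{-3}=1,
\]
\begin{equation}\label{flux}
C^*=\frac j{k_2},\quad D^*=\frac j{k_4},\quad
k_1=\frac{j+C^*}{E^*P^*},\quad k_3=\frac{j+D^*}{F^*Q^*}.
\end{equation}
Then $R(S^*)=j\one$, so $S^*$ is an equilibrium. Write
$S-S^*=(p,q,\eps e,\eps f,\eps c_1,\eps c_2)'$. In these variables
(\ref{reactor}) has the form $jV_0+V_1$. Under $V_0$, the common value of
$\dot E=\dot P=-\dot C$ is a negative constant times $EP-E^*P^*$, and likewise for
$F,Q,D$. By (F2), the limit $j\to\infty$ imposes $EP=E^*P^*$ and $FQ=F^*Q^*$, that
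is,
\begin{equation}\label{constraints}
e=-\frac p{1+\eps p},\qquad f=-\frac q{1+q},
\end{equation}
and retains the equations for $E+C$, $F+D$, $P+C$ and $Q+D$. With
$\partial_Y=d/dt+\mu d_Y$, these are
\[
\partial_Cc_1+\partial_Ee=0=\partial_Dc_2+\partial_Ff,\qquad
\partial_Qq+\eps\partial_Dc_2=\frac{\rho c_1-c_2}\nu
=-\partial_Pp-\eps\partial_Cc_1 .
\]
This four-dimensional system is regular at $\eps=0$. It is enough to verify (H)
there, and then to take $\eps$ small and $j$ large.

At $\eps=0$, in the coordinates $(p,q,c_1+e,c_2+f)$, the only nonlinear term is
$f+q=q^2-q^3+O(q^4)$. Eliminating $p,c_1,c_2$ gives
\[
\Psi=1+\nu\,\frac{\ell_Q\ell_D}{\ell_F}+\rho\,\frac AB,\qquad
A=\ell_Q\ell_D\ell_E,\quad B=\ell_P\ell_C\ell_F .
\]
Up to a constant factor, the characteristic polynomial is
\begin{equation}\label{quartic}
B\Psi=B+\rho A+\nu\,\ell_P\ell_C\ell_Q\ell_D .
\end{equation}

\emph{Step 2: the sign of $\re\gamma$.} We first evaluate (\ref{hopf}) at
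$\mu=1$, $\nu=0$ and $\rho=\rho_0:=-B(i)/A(i)$, which is positive because
$\Theta(1)=\pi$. Write
\[
\frac{B(s)}{B(0)}=1+b_1s+b_2s^2+b_3s^3,\qquad
\frac{\rho_0A(s)}{B(0)}=a_0+a_1s+a_2s^2+a_3s^3 .
\]
The sum of these cubics vanishes at $\pm i$, so it equals $(s^2+1)(u+vs)$, where
\[
u=1+a_0=a_2+b_2,\qquad v=a_1+b_1=a_3+b_3 .
\]
Since $\arg B(i)=\arg A(i)-\pi\in(0,\pi/2)$, we have $b_2<1$ and $b_1>b_3$, and
hence $a_1<a_3$. Both cubics have negative real roots, so the inequalities of
Newton and Maclaurin give
\[
b_1^2\ge3b_2,\quad 3b_1b_3\le b_2^2,\quad b_3\le(b_2/3)^{3/2},\quad
3a_1a_3\le a_2^2,\quad 9a_0a_3\le a_1a_2 .
\]
In particular $9a_0<a_2<1+a_0$. We record the consequences
\begin{equation}\label{bounds}
1<u<\tfrac98,\qquad a_1^2\le\tfrac13a_2^2,\qquad a_1b_3\le\tfrac19a_2b_2 .
\end{equation}

Let $g(s)=(s^2+1)/\Psi(s)=(1+b_1s+b_2s^2+b_3s^3)/(u+vs)$. By (\ref{hopf}),
\[
2\re\gamma=\im\Big[\Big(3-\frac4u+\frac23\,g(2i)\Big)g(i)\Big].
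\]
We have $g(i\omega)=(x(\omega)+i\omega y(\omega))/(u^2+v^2\omega^2)$, where
\[
x(\omega)=u(1-b_2\omega^2)+v\omega^2(b_1-b_3\omega^2)
\]
and $y$ is an affine function of $\omega^2$. Note that $x(1)>0$. On $(\omega_0,1)$
we have $\pi<\Theta<3\pi/2$, so $\im\Psi(i\omega)<0$ and $y>0$, while
$y(\omega_0)=0$. Thus $y$ is a positive multiple of $\omega^2-\omega_0^2$, and
$y(2)\ge4y(1)>0$. Consequently
\[
2\re\gamma\ge\frac{y(1)\,T}{(u^2+v^2)(u^2+4v^2)},\qquad
T=\Big(3-\frac4u\Big)(u^2+4v^2)+\frac23\big(x(2)+8x(1)\big).
\]
Using $u>1$ and $v=a_1+b_1$, and then the inequalities above, we find
\begin{align*}
T&=3u^2+2u+4v^2(3-4/u)+8vb_1-8ub_2-16vb_3\\
&\ge5u+4b_1^2-4a_1^2-8ub_2-16b_1b_3-16a_1b_3\\
&\ge a_2\big(5-\tfrac43a_2-\tfrac{16}9b_2\big)+b_2\big(8-\tfrac{16}3b_2\big).
\end{align*}
This is positive, since $a_2<9/8$ and $b_2<1$. Hence $\re\gamma>0$.

\emph{Step 3: the remaining conditions.} Let $s(\nu,\rho)$ be the root of
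(\ref{quartic}) near $i$, for $\mu=1$ and $(\nu,\rho)$ near $(0,\rho_0)$. At
$(0,\rho_0)$ we have $\partial_\rho\re s=\im g(i)/(2\rho_0)>0$, so $\re s=0$ along
an analytic curve $\rho=\rho(\nu)$. For small $\nu>0$ on this curve, the two
noncritical roots are negative: one is near $-u/v$ and the other tends to
$-\infty$.

The function $\rho(\nu)$ is not constant. Otherwise the resultant of
(\ref{quartic}) and its reflection $s\mapsto-s$ would vanish for $\rho=\rho_0$ and
all $\nu$, whereas (\ref{quartic}) is Hurwitz for large $\nu$. Therefore
$\partial_\nu\re s\ne0$ on the curve for all small $\nu>0$.

By homogeneity, the critical root for general $\mu$ is $\mu\,s(\nu\mu,\rho)$. So
$\sigma=s+\nu\partial_\nu s$, which has nonzero real part and tends to $i$ as
$\nu\to0$. Both $\re\gamma$ and $\im(\sigma\bar\gamma)$ then tend to the positive
number found in Step 2. Thus (H) holds for small $\nu>0$.
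\end{proof}

Weakly coupled copies of this oscillator will be described by the
Kuramoto--Sakaguchi equations
\begin{equation}\label{ks}
m_i\dot\theta_i=\tau_i+\sum_jw_{ij}\sin(\theta_j-\theta_i+\alpha),
\qquad m_i>0,\quad\tau_i\in\R,\quad w_{ij}=w_{ji}\ge0 .
\end{equation}
Phase equations are always understood modulo a common rotation of all phases.
The weights are symmetric and nonnegative because they come from diffusion, and
this is the restriction that has to be overcome.

Say that a family of smooth vector fields \emph{emulates} a field $X$ on a closed
manifold $M$ if, for each $C^1$ neighborhood of $X$, some member has a compact
normally attracting invariant manifold with the following property. A smooth map,
defined near that manifold, sends it diffeomorphically onto $M$ and sends the
field on it to a positive constant multiple of a field in the given neighborhood.
By (F1), emulation is transitive: if one family emulates every member of a
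second, and the second emulates $X$, then so does the first.

\begin{lemma}\label{phase}
Fix $\alpha$ with $\sin\alpha\ne0$. The systems (\ref{ks}), with any number of
phases, emulate every smooth vector field on a closed manifold.
\end{lemma}

\begin{proof}
\emph{Step 1: one-way coupling.} We first emulate all systems
\begin{equation}\label{directed}
\dot\theta_i=\sum_{j\ne i}\im\big(c_{ij}e^{i(\theta_j-\theta_i)}\big),
\qquad c_{ij}\in\mathbb C .
\end{equation}
The set $I=\{s:\cos(\alpha-s)>0>\cos(\alpha+s)\}$ is open and contains one of
$\pm\pi/2$. For large $k$, every angle is therefore a sum of $k$ elements of $I$,
and also a sum of $k+1$ such elements.

Make each node $j$ the root of a tree, by attaching to it, for each $i\ne j$, two
chains of lengths $k$ and $k+1$. To each new vertex $v$, with parent $v^-$, assign
$s_v\in I$ so that the sum along each of these two chains is
$\arg c_{ij}-\alpha$ (any angle if $c_{ij}=0$). Give a vertex of depth $h$ the mass
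$m_v=\eps^h$, and give the edge $vv^-$ the weight $Wm_v$, where $W$ will be large.
Put $\eta_v=\theta_v-\theta_{v^-}-s_v$. Choose the $\tau$'s to cancel the values
of the edge terms at $\eta=0$. The edge $vv^-$ then contributes
\[
Wm_v\big(\sin(\alpha-s_v-\eta_v)-\sin(\alpha-s_v)\big)\quad\mbox{and}\quad
Wm_v\big(\sin(\alpha+s_v+\eta_v)-\sin(\alpha+s_v)\big)
\]
to the equations of $v$ and $v^-$ respectively.

These terms form a field $WV_0$ that vanishes on the torus $\{\eta=0\}$. Its
linearization, divided by $W$, is
\[
\dot\eta_v=-\cos(\alpha-s_v)\,\eta_v+\cos(\alpha-s_{v^-})\,\eta_{v^-}
+O(\eps|\eta|),
\]
without the middle term if $v^-$ is a root. At $\eps=0$ it is triangular with
negative diagonal, so it is stable for small $\eps$. Define $\rho_v=1$ at the
roots and $\rho_v=\rho_{v^-}\cos(\alpha+s_v)/\cos(\alpha-s_v)$ elsewhere. The
linearization conserves the sum of $\rho_vm_v\theta_v$ over each tree. Fix $\eps$
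so small that, in addition, the sum $\bar m_j$ of $\rho_vm_v$ over tree $j$ is
positive for every $j$. If further terms $F_v$, independent of $W$, are added to
the right sides of (\ref{ks}), then by (F2) the limit as $W\to\infty$ is
\[
\bar m_j\dot\theta_j=\sum_{v\in\,\mathrm{tree}\ j}\rho_vF_v .
\]

Let $v,v'$ be the ends of the two chains attached to $j$ for the index $i$. They
have the same phase on $\{\eta=0\}$. The numbers $\rho_v$ and $\rho_{v'}$ have
opposite signs, because the sign alternates with depth. Join $v$ and $v'$ to the
root $i$ with weights $w,w'\ge0$ such that
\[
\rho_vw+\rho_{v'}w'=0,\qquad w+w'=\bar m_i|c_{ij}| .
\]
The effects of these two edges on $\dot\theta_j$ cancel, and their effect on
$\dot\theta_i$ is $\im(c_{ij}e^{i(\theta_j-\theta_i)})$. This gives
(\ref{directed}).

\emph{Step 2: fields on a torus.} Consider systems (\ref{directed}) with phases
$\theta_0,\dots,\theta_n$ and finitely many further phases $\psi_k$. Take
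$\dot\theta_0=0$ and normalize $\theta_0=0$. For $c\in\mathbb C^n$ with
$\sum|c_j|<1$, put $Z_c(\theta)=\sum_{j=1}^nc_je^{i\theta_j}$. Let
\[
\dot\psi_k=W\im\big(e^{-i\psi_k}(1+Z_{c^k})\big),\qquad
\dot\theta_j=\sum_k\im\big(b_{jk}e^{i(\psi_k-\theta_j)}\big),
\]
with $b_{jk}\in\mathbb C$. By (F2), the limit as $W\to\infty$ is
\[
\dot\theta_j=\im\Big(e^{-i\theta_j}\sum_kb_{jk}\,g_{c^k}(\theta)\Big),\qquad
g_c=(1+Z_c)^{1/2}(1+\overline{Z_c})^{-1/2}.
\]
The closed complex span of the $g_c$ in $C^1(\T^n)$ contains their derivatives
with respect to $c$ and $\bar c$ at $c=0$. No binomial coefficient of exponent
$\pm1/2$ vanishes, so these derivatives include a nonzero multiple of every
character of $\T^n$. The span is therefore dense. Given a field $X$ on $\T^n$, we
choose the sums to approximate $ie^{i\theta_j}X_j$, and $X$ is emulated.

\emph{Step 3.} A closed manifold $M$ embeds in some $\T^n$. Extend a given field
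on $M$ to $\T^n$, and add a sufficiently strong radial contraction in a tubular
neighborhood. Then $M$ is normally attracting, and transitivity finishes the
proof.
\end{proof}

Next we relate (\ref{rd}) to finite networks of well-mixed compartments,
\begin{equation}\label{cells}
\dot S_i=\Gamma R(S_i)-\dd\,(LS)_i,\qquad
(LS)_i=\frac1{m_i}\sum_jw_{ij}(S_i-S_j),\qquad i=1,\dots,n,
\end{equation}
with volumes $m_i>0$ and conductances $w_{ij}=w_{ji}\ge0$ that form a connected
graph.

\begin{lemma}\label{pores}
Let $\mathcal K$ be a bounded open set of states of (\ref{cells}) whose closure
consists of positive states. For each small $\eta>0$ there are a domain in $\R^3$
and a $C^1$ embedding of $\mathcal K$ into $\HH$ whose image consists of positive
functions and is locally invariant and exponentially attracting for (\ref{rd}).
The image of $\xi$ has mean $\sum m_i\xi_i/\sum m_i$. As $\eta\to0$, the vector
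field induced on $\mathcal K$ tends to (\ref{cells}) in $C^1$.
\end{lemma}

\begin{proof}
\emph{The domain.} Multiplying all $m_i$ and $w_{ij}$ by one constant, we may
assume $m_i\ge2n$. Let $U_i$ be the interior of the union of the two bars
\[
[2n-m_i,n]\times[i-1,i]\times[0,1]\quad\mbox{and}\quad
[i-1,i]\times[0,n]\times[1,2].
\]
The $U_i$ are disjoint domains of volume $m_i$. For $i<j$, the square
$(j-1,j)\times(i-1,i)\times\{1\}$ separates $U_i$ from $U_j$. Let $\kappa>0$ be the
Dirichlet integral, over a half-space, of the capacitary potential in $\R^3$ of a
unit disc lying in its boundary plane. At the center of each such square with
$w_{ij}>0$, open a circular pore of radius $2\eta w_{ij}/\kappa$. Let $\Omega_\eta$
be the union of the $U_i$ and the pores. Equation (\ref{rd}) on
$\sqrt\eta\,\Omega_\eta$ is equivalent to
\[
S_t=-\dd\mathcal AS+\Gamma R(S)\quad\mbox{on }\Omega_\eta,\qquad
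\mathcal A=-\eta^{-1}\Delta .
\]
The space $L^2(\Omega_\eta)$, with norm $\|\cdot\|$, does not depend on $\eta$, and
$H^1(\Omega_\eta)\subset\bigoplus H^1(U_i)$. So the Sobolev constant, and with it
the embedding $\HH\subset L^\infty$, is uniform in $\eta$. By the min--max
principle, all eigenvalues of $\mathcal A$ after the first $n$ are at least
$c/\eta$ for some $c>0$.

\emph{The low modes.} Let $\Pi$ be the projection that replaces $u$ on each $U_i$
by its mean $\bar u_i$. We claim that, in operator norm,
\begin{equation}\label{resolvent}
(I+\mathcal A)^{-1}=(I+L)^{-1}\Pi+O(\sqrt\eta).
\end{equation}
Let $u=(I+\mathcal A)^{-1}g$ with $\|g\|=1$. Then $\|u\|\le1$ and
$\|\nabla u\|\le\sqrt\eta$, so $\|u-\Pi u\|=O(\sqrt\eta)$.

Consider the pore between $U_i$ and $U_j$. Let $\psi=\psi_{ij}$ be its capacitary
potential, and let $\chi=\chi_{ij}$ be a fixed radial cutoff about its center,
equal to $1$ within distance $1/4$ and supported within distance $1/2$. Then
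$\|\chi\psi\|=O(\eta)$, and $\psi$ and $\nabla\psi$ are $O(\eta)$ on the support of
$\nabla\chi$. On the half-ball contained in $U_i$, let $v$ be $u$ minus its
reflection across the wall. Since $v$ vanishes on the pore,
$\int\nabla(\chi v)\cdot\nabla\psi=0$. Since $\chi=1$ on the pore,
$\int\nabla\chi\cdot\nabla\psi$ equals the half-space Dirichlet integral of $\psi$,
which is $2\eta w_{ij}$. Hence, integrating over this half-ball,
\[
\int\nabla v\cdot\nabla(\chi\psi)=\int(\psi\nabla v-v\nabla\psi)\cdot\nabla\chi
=-2\eta w_{ij}(\bar u_i-\bar u_j)+O(\eta^{3/2}).
\]
The function $1_{U_i}+\frac12\sum_j\chi_{ij}\psi_{ij}(1_{U_j}-1_{U_i})$ has matching
traces on every pore, so it lies in $H^1(\Omega_\eta)$. Testing $u+\mathcal Au=g$
against it gives
\[
m_i\bar u_i+\sum_jw_{ij}(\bar u_i-\bar u_j)=m_i\bar g_i+O(\sqrt\eta),
\]
which proves (\ref{resolvent}).

Let $\Pi_\eta$ be the spectral projection of $\mathcal A$ onto its first $n$
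eigenvalues. By (\ref{resolvent}), $\Pi_\eta\to\Pi$ and
$\mathcal A\Pi_\eta\to L\Pi$ in norm. The functions $e_i=\Pi_\eta1_{U_i}$ form a
basis of its range, with $\sum e_i=1$ and $\int e_i=m_i$. They tend to $1_{U_i}$ in
$L^2$ and are bounded in $\HH$, hence in $L^\infty$. Moreover,
\[
e^{\Delta}1_{U_i}-e_i=(e^{-\eta\mathcal A}-I)e_i+e^\Delta(I-\Pi_\eta)1_{U_i}
\longrightarrow0\quad\mbox{in }\HH ,
\]
so $e_i\ge-o(1)$ uniformly.

\emph{The invariant manifold.} Multiply $R$ by a smooth cutoff equal to $1$ on a
large ball. Then $S\mapsto\Gamma R(S)$ maps $\HH$ to $L^2$, and it is bounded
together with its first two derivatives, uniformly in $\eta$. On the range of
$I-\Pi_\eta$, the semigroup $e^{-t\dd\mathcal A}$ has norm at most $e^{-c't/\eta}$ on
$\HH$, and norm $O((t/\eta)^{-7/8}e^{-c't/\eta})$ from $L^2$ to $\HH$, for some
$c'>0$. The integral of the latter bound is $O(\eta)$, whereas the equations for
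the low modes have bounded Lipschitz constants. The invariant manifold theorem
\cite[Section 6.1]{Henry} now gives an invariant $C^1$ graph
\[
S=\sum\xi_ie_i+h(\xi),\qquad\Pi_\eta h=0,\qquad\|h\|_{C^1}=O(\eta),
\]
which attracts exponentially, with asymptotic phase. The equation on it is
\[
\sum\dot\xi_ie_i=-\dd\mathcal A\sum\xi_ie_i
+\Pi_\eta\Gamma R\Big(\sum\xi_ie_i+h(\xi)\Big),
\]
and this tends to (\ref{cells}) in $C^1$ on $\mathcal K$. For $\xi\in\mathcal K$, the
values of $S$ are uniformly close to convex combinations of the $\xi_i$. So $S$ is
positive and the cutoff is inactive near $S$. Finally, $h$ is orthogonal to the
constants, which gives the formula for the mean.
\end{proof}

The last lemma is not specific to the futile cycle.

\begin{lemma}\label{criterion}
Consider any network with smooth rates and a positive equilibrium $S^*$. If
(\ref{mixed}) and (H) hold, then (\ref{rd}) is universal.
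\end{lemma}

\begin{proof}
\emph{Step 1: amplitude equations.} Consider the fields
\begin{equation}\label{sl}
V_i(y)=\sigma\big(\mu_iy_i+(Ly)_i\big)-\gamma|y_i|^2y_i,\qquad i=1,\dots,N,
\end{equation}
on $(\mathbb C\setminus\{0\})^N$, with $\mu_i\in\R$ and with $L$ built from any
positive volumes and symmetric nonnegative conductances. Let $\widehat V$ be the
field induced on the quotient by common rotations. We claim that the fields
$\widehat V$ emulate every system (\ref{ks}) with
$e^{i\alpha}=-\sigma\bar\gamma/|\sigma\gamma|$. Note that $\sin\alpha\ne0$ by (H).

Given (\ref{ks}), use the conductances $\eps w_{ij}$, and choose the $\mu_i$ so that
\[
V_i=\frac{\re\gamma}{\re\sigma}\,\sigma y_i-\gamma|y_i|^2y_i
-\frac{\eps\sigma}{m_i}\Big(\frac{\tau_i}{\sin\alpha}\,y_i+\sum_jw_{ij}y_j\Big).
\]
At $\eps=0$, the torus $\{|y_i|=1\}$ is an attracting manifold of equilibria of
$\widehat V$. The angles $\theta_i=\im(\bar\gamma\log y_i)/\re\gamma$ satisfy
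\[
\dot\theta_i=\mbox{const}+\frac{\eps|\sigma\gamma|}{m_i\re\gamma}
\Big(\tau_i+\sum_jw_{ij}\im\big(e^{i\alpha}y_j/y_i\big)\Big),
\]
with the same constant for all $i$. So (F2) proves the claim.

Now let $X$, $M$ and $\mathcal U$ be given, with $\mathcal U$ open. By
Lemma~\ref{phase}, we can fix a field (\ref{sl}), a normally attracting manifold
$\mathcal M\cong M$ of $\widehat V$, and $t_0>0$, such that the time-$t_0$ map on
$\mathcal M$ corresponds to an element of $\mathcal U$.

\emph{Step 2: an infinite reservoir.} For small $\delta>0$, consider
\begin{equation}\label{open}
\dot S_0=\Gamma R(S_0),\qquad
\dot S_i=\Gamma R(S_i)-(\mu_0+\delta\mu_i)\,\dd(S_i-S_0)-\delta\,\dd(LS)_i ,
\end{equation}
where $1\le i\le N$ and $S_0\in S^*+\ran\Gamma$. The set $\{S_0=S^*\}$ is invariant,
and it is attracting by (\ref{mixed}). At $\delta=0$ it carries $N$ uncoupled copies
of (\ref{reactor}) at the Hopf point. So there is an attracting center manifold,
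with $\delta$ as a parameter, on which the normal form is
\[
\dot z_i=i\omega z_i+\delta\sigma\big(\mu_iz_i+(Lz)_i\big)-\gamma|z_i|^2z_i
+O\big(|z|^4+\delta|z|^2+\delta^2|z|\big).
\]
With $z=\sqrt\delta\,y$, this becomes
$\dot y=i\omega y+\delta V(y)+O(\delta^{3/2})$, in $C^1$ on compact sets.

Identify the section $\{y_N>0\}$ with the quotient by rotations. Its return map is
$\Phi=\mathrm{id}+(2\pi\delta/\omega)\widehat V+O(\delta^{3/2})$ in $C^1$. For
$k=\lfloor\omega t_0/(2\pi\delta)\rfloor$, the iterate $\Phi^k$ therefore tends in
$C^1$, near $\mathcal M$, to the time-$t_0$ map of $\widehat V$. By (F1), $\Phi^k$ has
a normally attracting manifold near $\mathcal M$ on which it corresponds to an
element of $\mathcal U$. The image of this manifold under $\Phi$ is a nearby
$\Phi^k$-invariant set, so the manifold is $\Phi$-invariant. Since $\Phi$ is close to
the identity, the union of the orbits through it is diffeomorphic to $M\times S^1$.
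This union is normally attracting for (\ref{open}), because its tangential rates
are $O(\delta)$, while the attraction to the center manifold has rate of order one.
Fix such a $\delta$. By (F1), all these properties persist under $C^1$-small
perturbations of (\ref{open}).

\emph{Step 3: a finite reservoir.} Consider (\ref{cells}) with compartments
$0,\dots,N$, with conductance $m_i(\mu_0+\delta\mu_i)>0$ between $0$ and $i$, and with
$\delta$ times the conductances of $L$ among the others. Restrict it to the states
whose mean lies in $S^*+\ran\Gamma$, and replace $S_0$ by the coordinate
$S_0+\sum_{i\ge1}(m_i/m_0)(S_i-S^*)\in S^*+\ran\Gamma$. As $m_0\to\infty$, this system
tends to (\ref{open}) in $C^1$ on compact sets. Fix a large $m_0$, and apply
Lemma~\ref{pores} with $\eta$ small.
\end{proof}

\noindent\emph{Proof of Main Result.}
By Lemma~\ref{steady}, nonnegative steady states are constant. The well-mixed
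system has only one equilibrium in $S^*+\ran\Gamma$ with nonnegative entries
\cite{AS}, which gives (a). The linearization at $S^*$ in its class is sectorial
with compact resolvent. Its eigenvalues are those of $J$ on $\ran\Gamma$ and those
of the matrices $J-\mu\dd$, where $\mu$ runs over the positive eigenvalues of
$-\Delta$. So (b) follows from (\ref{mixed}), Lemma~\ref{linear} and the principle of
linearized stability \cite[Section 5.1]{Henry}. Part (c) follows from
Lemmas~\ref{exists} and~\ref{criterion}.\qed

\begin{corollary}\label{chaos}
If (\ref{rd}) is universal, then for each $k$ there is a domain on which it has at
least $k$ stable periodic orbits in the class of $S^*$. There is also a domain on
which it has a compact attracting manifold where every solution has a positive
Lyapunov exponent.
\end{corollary}

\begin{proof}
For the first statement, take a field on the circle with $k$ hyperbolic sinks. They
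give $k$ attracting fixed points of the iterated return map. As the return map is an
orientation-preserving diffeomorphism of the circle, and is close to the identity in
our construction, these lie on distinct periodic orbits. For the second, take the
geodesic flow of a closed hyperbolic surface. Its time-one map has a strictly
invariant, uniformly expanded cone field, and this property is $C^1$-open.
\end{proof}

\section{An Application to Immobilized Substrates}\label{secapp}

Many substrates are attached to membranes or scaffolds, while their enzymes move
freely until they bind. A simple model gives the free enzymes a large diffusion
coefficient, and gives every species containing the substrate a small one. For
(\ref{cycle}) this falls under case (b), since $\varphi_1$ and $\varphi_2$ in
Lemma~\ref{linear} then both lie in $(0,\pi)$.

The conclusion changes if one of the enzymes stays bound to its product for a while:
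\begin{equation}\label{release}
E+P\rightleftharpoons C\rightarrow\widetilde C\rightarrow E+Q,\qquad
F+Q\rightleftharpoons D\rightarrow F+P .
\end{equation}
This network is also globally convergent when well mixed \cite{ES}. It satisfies (M),
and (\ref{mixed}) holds for the same reason as before. By Lemma~\ref{steady}, it has
no nonconstant steady state.

\begin{theorem}\label{second}
Consider (\ref{rd}) for the network (\ref{release}) with mass-action kinetics. Let $E$
and $F$ have diffusion coefficient $d_1$, and let the other five species have
coefficient $d_0$. If $d_1/d_0$ is sufficiently large, then there are rate constants
and an equilibrium $S^*$ for which (\ref{rd}) is universal.
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion}, we need only verify (H). We may assume $d_1=1/\eps$ and
$d_0=\eps$. Give both $C\to\widetilde C$ and $\widetilde C\to E+Q$ the rate constant
$k_2=1/2$. Set
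\[
P^*=\frac1\eps,\quad Q^*=E^*=1,\quad F^*=\eps^2,\quad k_4=\frac7{8\eps},\quad
k_{-1}=k_{-3}=1,
\]
define $C^*,D^*,k_1,k_3$ by (\ref{flux}), and put $\widetilde C^*=C^*$. Write the
deviations of $P,Q,E,F,C,D,\widetilde C$ from this equilibrium as
$p,q,\eps e,\eps^2f,c_1,\eps c_2,c_3$.

In (\ref{reactor}), the deviation $p+q+c_1+\eps c_2+c_3$ of the total substrate decays
at the exact rate $\eps\mu$, so we may set it to zero. As in Lemma~\ref{exists}, the
limit $j\to\infty$ imposes (\ref{constraints}). The equations for
$E+C+\widetilde C$, $\widetilde C$, $F+D$ and $Q+D$ then form a system that is regular
at $\eps=0$, where it reads
\[
\dot c_1+\dot c_3=-\mu(q+c_1+c_3),\quad
\dot c_3=\frac{c_1-c_3}2,\quad
\dot c_2=-\mu f,\quad
\dot q=\frac{c_3}2-\frac{7c_2}8 .
\]
Again the only nonlinear term is $f+q=q^2-q^3+O(q^4)$, and elimination gives
\[
\Psi(s,\mu)=1+\frac{8s^2}{7\mu}+\frac{2s}{7(1+s)(\mu+s)} .
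\]
At $\mu=1$ the characteristic polynomial is proportional to
\[
7(1+s)^2\Psi=(s^2+1)(8s^2+16s+7),
\]
so $\omega=1$ and the other two eigenvalues are negative. Furthermore,
\[
\Psi(0)=1,\quad\Psi(2i)=-\frac{609+12i}{175},\quad
\Psi_s(i)=\frac{-1+16i}7,\quad\Psi_\mu(i)=\frac{15+i}{14}.
\]
By (\ref{hopf}), $\sigma=(-1+241i)/514$, and $\gamma$ is a positive multiple of
$1209+33736i$. Hence $\re\sigma<0$, $\re\gamma>0$ and $\im(\sigma\bar\gamma)>0$.
Condition (H) therefore holds for every small $\eps$, once $j$ is large enough.
\end{proof}

\section{Remarks on Sharpness and Possible Extensions}

The factor $S^1$ in the definition of universality cannot simply be dropped. A vector
field close to one with two nondegenerate zeros still has two zeros, while
Theorem~\ref{main}(a) allows only one steady state in each class. Condition (H) is
open, so the conclusions of Theorems~\ref{main}(c) and~\ref{second} hold on open sets
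of rate constants, diffusion coefficients and conserved quantities.

The loss of stability does not depend on a special geometry. Under (H), the matrix
$J-\mu\dd$ has an unstable pair of eigenvalues for $\mu$ on one side of $\mu_0$. Every
domain, including an interval or a ball, therefore has a dilation on which the only
steady state in the class is unstable. Our proof of universality, on the other hand,
uses chambers joined by small pores, and produces slow modulations of a small
oscillation. We do not know whether convex domains suffice.

Part (b) of Theorem~\ref{main} applies in particular whenever $d_C\le d_E$ and
$d_D\le d_F$, that is, whenever binding does not make an enzyme more mobile. It is a
local statement, and we have not proved global convergence under its hypothesis. By
part (c), the inequality $|\Theta|\le\pi$ is necessary for the theorem of \cite{AS} to
extend to (\ref{rd}) for all rate constants and all domains. Whether it is also
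sufficient remains open.

\end{document}
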